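\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Rank finiteness for Frobenius structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study germs of generically semisimple Frobenius structures whose
multiplication degenerates in codimension one as it does for the dihedral
groups $I_2(m)$, with $m$ bounded. In each dimension, the quasi-homogeneous
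germs with a massive deformation have only finitely many systems of degrees,
and only finitely many Stokes matrices up to the braid group action. For
positive degrees this follows from Hertling's classification by finite
reflection groups. We allow degrees of any sign, and no classification is
used. We also prove finiteness of Stokes matrices for all germs of a given
dimension whose spectral cover has rational singularities. Without a
condition in codimension one, finiteness fails in dimension four.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aim and results}
The orbit space of a finite real reflection group carries the Frobenius
structure of Saito \cite{Saito} and Dubrovin \cite{D1}. Satake \cite{Satake}
showed how to read this structure from Taylor expansions at an eigenvector of
a Coxeter transformation. Conversely, Hertling \cite[Theorem 5.25]{H} proved
Dubrovin's conjecture that every generically semisimple germ of a Frobenius
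structure with a linear Euler field and positive degrees comes from such a
group. Thus, in a fixed dimension and with a bound on the labels of the
Coxeter graph, positive degrees lead to a finite list.

Degrees $\leq 0$ occur as soon as we leave the finite groups. They occur for
elliptic Weyl groups and for all non-simple hypersurface singularities. The
potential is then a power series, and no classification is known. In this
paper we show that the finiteness of the list persists.

By a \emph{Frobenius germ} we mean a germ $(M,o)$ of a generically semisimple
Frobenius manifold for which the algebra $T_oM$ is local. Its basic invariant
is its Stokes matrix, taken up to the action of braids and signs. This matrix
plays the role of the Coxeter graph. We use the following terms, which are
made precise in Section 2.
\begin{itemize}
\item The germ is \emph{dihedral} if, outside a set of codimension two, its
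multiplication is locally that of $I_2(m)\times A_1^{n-2}$. The integers $m$
which occur are its \emph{labels}.
\item It is \emph{conformal} if the Euler field vanishes at $o$.
\item A conformal germ is \emph{massive} if a semisimple point can be reached
by varying only the flat coordinates of positive degree.
\end{itemize}
Orbit spaces of irreducible finite real reflection groups and unfoldings of
quasi-homogeneous singularities have all three properties.

\begin{thm}\label{main}
Fix integers $n,m\geq 2$.
\begin{enumerate}
\item The massive conformal Frobenius germs of dimension $n$ which are
dihedral with labels at most $m$ have only finitely many systems of degrees
and only finitely many classes of Stokes matrices.
\item The Frobenius germs of dimension $n$ whose spectral cover has rational
singularities have only finitely many classes of Stokes matrices.
\item The massive conformal Frobenius germs with degrees
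$(1,\frac12,0,-\frac12)$ have uncountably many classes of Stokes matrices.
\end{enumerate}
\end{thm}

No lattice, real structure or geometric origin is assumed. In part (2) the
germ need not be conformal. Part (3) shows that the dihedral condition cannot
be removed from part (1), even if the degrees are fixed. We do not know
whether ``massive conformal'' can be removed; see Remark \ref{open}.

The proof has three steps. First, the braid monodromy of the eigenvalues of
$E\circ$ along a generic line imposes algebraic equations on the Stokes
matrix. A plurisubharmonic function shows that \emph{every} complex solution
of these equations has entries in a fixed ring of algebraic integers, so the
solutions are finite in number. Second, only finitely many such systems of
equations occur if the multiplicity of the bifurcation set is bounded. Third,
we bound this multiplicity. In part (1) the bound comes from the eigenvalues
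of the Coxeter transformation, and in part (2) from an $L^2$ estimate.

The paper is arranged as follows. Sections 2 and 3 introduce Frobenius germs
and their Stokes matrices. Section 4 contains examples and proves Theorem
\ref{main}(3). Sections 5 and 6 carry out the first two steps. Section 7
proves Theorem \ref{main}(1), with explicit bounds on the degrees. Section 8
proves Theorem \ref{main}(2) and determines the multiplication when
$n\leq 5$ and the labels are at most $3$.

\subsection{Earlier work}
Cecotti and Vafa \cite{CV} proposed to classify conformal theories with a
massive deformation by their Stokes matrices. They start from integer
matrices and impose conditions on the Coxeter polynomial. Such conditions
alone do not give a finite list. For example, the unitriangular $3\times3$
matrices $S$ with entries $(2,k,k)$, $k\geq3$, have the same Coxeter
polynomial, but $S+S^T$ has determinant $4-k^2$ modulo its radical. In rank
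four, Fan and Whang \cite{FW} proved finiteness for integer matrices with a
fixed Coxeter polynomial of non-zero discriminant. For hypersurface
singularities, finiteness in each Milnor number is a classical consequence of
finite determinacy. These have smooth spectral covers.

The local structure along a caustic of type $I_2(m)$ is described by Hertling
\cite{H}, and its monodromy data are studied by Reyes \cite{Reyes}. For braid
monodromy in singularity theory see L\"onne \cite{L}. The idea behind Section
5, that wall-crossing data are governed by the loci where masses vanish, comes
from the attractor flows of Denef \cite{Denef} and Kontsevich--Soibelman
\cite{KS}. We use a removable singularity theorem in place of a flow.

\section{Frobenius germs}

\subsection{Notation}
Let $(M,J,\circ,e,E)$ be a holomorphic Frobenius manifold of dimension
$n\geq2$ in the sense of \cite{D1,H}. Here $J$ is the flat metric, with
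Levi-Civita connection $\nabla$, and $e$ is the flat unit field. The Euler
field $E$ satisfies $Lie_E(\circ)=\circ$ and $Lie_E(J)=(2-d)J$. We put
\begin{equation}
\U:=E\circ,\qquad \V:=\nabla E-\frac{2-d}{2}.
\end{equation}
Then $\U$ is self-adjoint, and $\V$ is flat and skew-adjoint.

Near a semisimple point the eigenvalues $u_1,\dots,u_n$ of $\U$ are
coordinates. The fields $e_i=\p/\p u_i$ are the primitive idempotents, they
are orthogonal for $J$, and $E=\sum u_ie_i$. With $\eta_i:=J(e_i,e_i)$ we have
\begin{equation}\label{V}
J(\V e_j,e_i)=\tfrac12(u_i-u_j)\,e_j(\eta_i)
\end{equation}
(cf.\ \cite[Lecture 3]{D1}).

\begin{defn}
A \emph{Frobenius germ} is a germ $(M,o)$ of a generically semisimple
Frobenius manifold such that $T_oM$ is a local algebra.
\end{defn}

We always take a small polydisc as a representative, with flat coordinates
$t^1,\dots,t^n$ centered at $o$, and write $\p_a=\p/\p t^a$. We put
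\begin{gather}
P(\lambda,t):=\det(\lambda-\U),\qquad \Delta:=\prod_{i<j}(u_i-u_j)^2,\\
\delta:=\det\bigl(\tr(\p_a\circ\p_b\,\circ)\bigr)
=\det\Bigl(\frac{\p u_i}{\p t^a}\Bigr)^2 .
\end{gather}
The functions $\Delta$ and $\delta$ are holomorphic and not identically zero.
The \emph{bifurcation set} is $B:=\{\Delta=0\}$. It contains the
\emph{caustic} $\{\delta=0\}$, which is the set of non-semisimple points. All
eigenvalues of $\U$ coincide at $o$.

The \emph{spectral cover} $\pi:L\to M$ is the analytic spectrum of the sheaf
of algebras of vector fields. It is a reduced Lagrangian subvariety of
$T^*M$, finite and flat of degree $n$ over $M$ \cite[Chapter 3]{H}. Let $u$ be
the function on $L$ given by $E$. Over the semisimple points $L$ is the graph
of $du$, so a vector field $X$ gives the function $X(u)$. Since $J$ is
nondegenerate, $L$ is Gorenstein.

\subsection{Dihedral germs}
Let $Z\subset B$ be the analytic set where $\U$ has at most $n-2$ distinct
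eigenvalues.

\begin{defn}
A Frobenius germ is \emph{dihedral} if $Z$ has codimension at least two in
$M$. Its \emph{labels} are the multiplicities of the irreducible factors of
$\Delta$.
\end{defn}

Suppose that the nilradical of $T_pM$ has dimension at most one. By
\cite[Theorems 2.11 and 4.7]{H}, the multiplication near $p$ is that of
$I_2(m)\times A_1^{n-2}$ for some $m\geq2$, where $I_2(2)=A_1^2$. If $p\in B$,
there are therefore coordinates $x,\tau,u_3,\dots,u_n$ near $p$ with
$\tau(p)=0$ and
\begin{equation}\label{model}
u_1=x+\tau^{m/2},\qquad u_2=x-\tau^{m/2}.
\end{equation}
This applies at every $p\in B\setminus Z$. Hence $B\setminus Z$ is smooth,
and $m$ is the label of the component of $B$ through $p$.

\begin{rmk}\label{nil}
Conversely, suppose that the nilradical has dimension one at a general point
of each component of the caustic. Then (\ref{model}) shows that $Z$ contains
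no hypersurface, so the germ is dihedral. This is the case if $\delta$ is
reduced, and then the labels are at most $3$.
\end{rmk}

\subsection{Conformal germs}
We call a Frobenius germ \emph{conformal} if $E(o)=0$.

\begin{lem}\label{rat}
A conformal germ has flat coordinates in which $E=\sum w_at^a\p_a$ with
$w_a\in\QQ$ and $w_1=1$.
\end{lem}
\begin{proof}
The field $E$ is linear. Choose the coordinates so that its semisimple part
is $E_s=\sum w_at^a\p_a$. Each homogeneous Taylor component of the tensor
$\circ$ is fixed by $Lie_E$, hence by $Lie_{E_s}$. So each monomial of this
tensor gives a relation $\sum k_aw_a=1$ with $k_a\in\ZZ$.

Let $f:\CC\to\QQ$ be a $\QQ$-linear map with $f(1)=1$, and put
$E'=\sum f(w_a)t^a\p_a$. Then $Lie_{E'}(\circ)=\circ$. The field $Y=E-E'$
preserves $\circ$, so it commutes with every $e_i$. Thus $Y=\sum c_ie_i$ with
locally constant $c_i$, and the characteristic polynomial of $Y\circ$ is
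constant on $M$. Since $Y(o)=0$, all $c_i$ vanish and $E=E'$. Finally,
$[e,E]=e$ shows that one of the $w_a$ equals $1$.
\end{proof}

\begin{defn}
The numbers $w_a$ are the \emph{degrees} of the conformal germ. Let $M^+$ be
the subspace on which all $t^a$ with $w_a\leq0$ vanish. The germ is
\emph{massive} if $M^+$ is not contained in the caustic.
\end{defn}

\section{Stokes matrices}

\subsection{Reflection systems}
Let $u_1,\dots,u_n$ be distinct points of $\CC$.

\begin{defn}
A \emph{reflection system} on these points is a local system on their
complement, with a flat symmetric bilinear form $(\ ,\ )$ and with a flat
section $\alpha_i$ near each $u_i$, defined up to sign. We require that
$(\alpha_i,\alpha_i)=2$ and that the monodromy around $u_i$ is
$v\mapsto v-(v,\alpha_i)\alpha_i$. The $\alpha_i$ are called \emph{roots}.
\end{defn}

Let $c$ be an arc from $u_i$ to $u_j$ whose interior avoids all the points.
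Its \emph{multiplier} $s(c)$ is the product $(\alpha_i,\alpha_j)$ computed
along $c$. It is defined up to sign. Suppose that $c$ and $c'$ differ only in
the side on which they pass $u_k$, and let $c_1,c_2$ be the two arcs obtained
by pushing $c$ onto $u_k$. The formula for the reflection gives the
Picard--Lefschetz relation
\begin{equation}\label{PL}
s(c')=\pm s(c)\pm s(c_1)s(c_2).
\end{equation}

Transport the roots to a distant base point along a distinguished system of
paths. Their Gram matrix is $S+S^T$ for a unique upper unitriangular matrix
$S$, the \emph{Stokes matrix}. Changes of the paths and of the signs give an
action of the braid group and of $\{\pm1\}^n$ by polynomial maps with integer
coefficients. We call an orbit of this action a \emph{class}. Each multiplier
is, up to sign, an integer polynomial in the entries of $S$.

Every complex upper unitriangular $S$ occurs. Indeed, take $\CC^n$ with the
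form $S+S^T$ and the reflections in the basis vectors. The ordered product
$g_S$ of these reflections is the \emph{Coxeter transformation} of $S$. Its
entries are integer polynomials in those of $S$.

\begin{lem}\label{cox}
For any reflection system with Stokes matrix $S$, every eigenvalue
$\zeta\neq1$ of the monodromy along a large circle is an eigenvalue of $g_S$.
\end{lem}
\begin{proof}
On the span of the roots this monodromy is a quotient of $g_S$. It is trivial
modulo this span.
\end{proof}

When the points move, a reflection system is carried along by isotopy. Suppose
that they depend continuously on a parameter in a connected manifold $T$. We
call a Stokes matrix at a base point \emph{invariant over $T$} if it returns
to itself, up to signs, along every loop in $T$. It then defines the
multipliers of all arcs at every point of $T$, and these are constant under
isotopy.

\subsection{The Stokes matrix of a Frobenius germ}
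The second structure connection is the flat connection on $\{P\neq0\}$ whose
flat sections $I(\lambda,t)\in T_tM$ satisfy
\begin{equation}\label{second}
(\lambda-\U)\,\p_\lambda I=(\V-\tfrac12)I,\qquad
\nabla_XI=-X\circ\p_\lambda I .
\end{equation}
It preserves the form $(I,I')=J(I,(\lambda-\U)I')$ \cite[Chapter 9]{H}.

For $t\notin B$ the first equation is Fuchsian. Its residue at $u_i$ has rank
one and trace $-\frac12$, because $\V$ is skew. So we obtain a reflection
system with roots
\begin{equation}\label{root}
\alpha_i=\sqrt{2/\eta_i}\;(\lambda-u_i)^{-1/2}\bigl(e_i+O(\lambda-u_i)\bigr).
\end{equation}
Its Stokes matrix is invariant over $M\setminus B$ by flatness. This is the
usual Stokes matrix of $M$ (\cite[Lecture 5]{D2}, \cite{CM}), and its class
depends only on the germ.

\section{Examples}

\subsection{Reflection groups and singularities}
Let $G$ be an irreducible finite real reflection group with degrees
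$d_1\leq\dots\leq d_n$. The germ of its orbit space at the origin is conformal
with degrees $d_a/d_n$. It is massive because $M^+=M$. It is dihedral because
the map $t\mapsto P(\cdot,t)$ is finite, and its labels are the off-diagonal
entries of the Coxeter matrix \cite[\S5.3]{H}.

The base of the miniversal unfolding of an isolated hypersurface singularity,
with any primitive form, is a Frobenius germ with smooth spectral cover
\cite[Chapters 5 and 11]{H}. It is conformal if the singularity is
quasi-homogeneous. It is then massive, because a generic linear perturbation
is a Morse function.

\subsection{A continuous family}
We now prove Theorem \ref{main}(3). Let $v_1,\dots,v_4$ be a basis of $\CC^4$
with $J(v_i,v_j)=\delta_{i+j,5}$. Let $N$ be the matrix with $Nv_j=v_{j+1}$
for $j\leq3$ and $Nv_4=0$. For $a=(a_0,\dots,a_3)\in\CC^4$ and $x\in\CC$ we put
\[
C(x)=N+\sum_{k=0}^3a_kx^{k+1}(N^T)^k,\qquad \U=\frac x2\,C(x),\qquad
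\V=\mathrm{diag}\bigl(\tfrac34,\tfrac14,-\tfrac14,-\tfrac34\bigr).
\]
Then $C$ and $\U$ are self-adjoint and commute, $\V$ is skew-adjoint, and
$\p_x\U=C+[\V,C]$. The eigenvector $v_1$ of $\V$ is cyclic for $C(0)$, and
$C(0)v_1\neq0$. These are the hypotheses of the construction theorem of
Hertling and Manin \cite[Theorem 4.5]{HM}. It gives a germ $(M_a,o)$ of a
four-dimensional Frobenius manifold containing the $x$-line. Along this line
$TM_a$ carries the given data, with $e=v_1$ and $\p_x\circ=C$.

The algebra $T_oM_a=\CC[N]$ is local. On the line we have $E=\frac x2\p_x$, so
$E(o)=0$ and the line lies in $M_a^+$. The degrees are
$(1,\frac12,0,-\frac12)$. For $x\neq0$ we have
\begin{equation}\label{scale}
\U=\tfrac12x^2\cdot x^{2\V}\,C(1)\,x^{-2\V}.
\end{equation}
Let $A\subset\CC^4$ be the set of $a$ for which $C(1)$ has distinct
eigenvalues. For $a\in A$ we conclude that $M_a$ is a massive conformal
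Frobenius germ.

\begin{prop}
The germs $M_a$ $(a\in A)$ have uncountably many classes of Stokes matrices.
\end{prop}
\begin{proof}
By (\ref{scale}), the class of $M_a$ is that of the Fuchsian system
\[
(\lambda-C(1))\,\p_\lambda I=(\V-\tfrac12)I.
\]
The coefficient of $\lambda^{3-k}$ in $\det(\lambda-C(1))$ is $-(4-k)a_k$ plus
a polynomial in $a_0,\dots,a_{k-1}$. Thus the eigenvalues identify $A$ with
the space of unordered configurations of four points in $\CC$. The Stokes
matrix $S$ is a holomorphic function on the universal cover of $A$. Since each
class is countable, it suffices to show that this function is not constant.

Suppose that it is constant. The Fuchsian system is single-valued on $A$, so
$S$ is fixed up to signs by the whole braid group. This group is transitive on
simple arcs, so all simple arcs have the same multiplier $\pm s$. By
(\ref{PL}) we have $s=\pm s\pm s^2$, that is, $s\in\{0,\pm2\}$. Hence $g_S$ is
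an integer matrix congruent to the identity modulo $2$. The monodromy along a
large circle has the same eigenvalues as $-\exp(2\pi\sqrt{-1}\,\V)$, namely
$\pm\sqrt{-1}$. By Lemma \ref{cox}, $(\sqrt{-1}-1)/2$ is an algebraic integer.
This is false.
\end{proof}

\section{Multipliers in codimension one}
In this section $(M,o)$ is a dihedral Frobenius germ. Besides its own Stokes
matrix, we consider all Stokes matrices which are invariant over
$M\setminus B$ for the motion of the eigenvalues of $\U$.

Let $p\in B\setminus Z$. For $t\notin B$ near $p$, exactly two eigenvalues are
close to each other. We call the multiplier of the segment between them the
\emph{short multiplier} at $p$. Up to sign it is independent of $t$, and it is
locally constant on $B\setminus Z$. We put
\[
R_m:=\{2\cos(\pi k/m)\mid 0\leq k\leq m\}\subset\ZZ[2\cos(\pi/m)].
\]

\begin{lem}\label{short}
For the Stokes matrix of $M$, the short multiplier along a component with
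label $m$ belongs to $R_m$.
\end{lem}
\begin{proof}
Take a small disc around the double eigenvalue at $p$ and a point $\lambda_0$
on its boundary. The connection (\ref{second}) identifies the spaces of
solutions at $(\lambda_0,t)$ for all $t$ near $p$. Fix such a $t\notin B$. A
distinguished pair of paths in the disc gives roots $\beta_0,\beta_1$, and
$s=(\beta_0,\beta_1)$ is the short multiplier. Define
$\beta_{k+1}=s\beta_k-\beta_{k-1}$. If the pair of paths is twisted by $k$
half-turns in the suitable direction, its roots become
$\pm\beta_k,\pm\beta_{k+1}$.

By (\ref{model}), a loop around $\tau=0$ twists the paths by $m$ half-turns.
The roots of the moving paths stay constant along this loop. Hence
$\beta_m=\pm\beta_0$. Write $s=2\cos\vartheta$ with $\vartheta\in\CC$. The
recursion gives $(\beta_0,\beta_k)=2\cos k\vartheta$. Therefore
$\cos m\vartheta=\pm1$.
\end{proof}

We use two removable singularity theorems \cite{GR}. A plurisubharmonic
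function on the complement of an analytic hypersurface in a manifold extends
across it if it is locally bounded above near the hypersurface. A
plurisubharmonic function always extends across an analytic set of codimension
at least two. The extensions are plurisubharmonic, hence locally bounded above.

\begin{prop}\label{purity}
Let $\Lambda\subset\CC$ be a subring, and let $S$ be any Stokes matrix which
is invariant over $M\setminus B$. If all its short multipliers lie in
$\Lambda$, then all entries of $S$ lie in $\Lambda$.
\end{prop}
\begin{proof}
Let $t\notin B$. We call an arc from $u_i$ to $u_j$ \emph{straight} if it
follows the segment between them, with a small detour to the left or right
around each eigenvalue inside this segment. We call the pair $\{i,j\}$
\emph{bad} at $t$ if some straight arc from $u_i$ to $u_j$ has its multiplier
outside $\Lambda$. Define
\[
\varphi(t):=\max\bigl\{\,|u_i-u_j|^{-1}\bigm|\{i,j\}\text{ is bad at }t\,\bigr\},
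\]
with $\varphi(t)=0$ if there is no bad pair. Since $S$ is invariant, $\varphi$
is a single-valued function on $M\setminus B$.

\emph{Step 1: $\varphi$ is plurisubharmonic.}
Fix $t_0\notin B$, and let $t$ be close to $t_0$. The isotopy from $t$ to
$t_0$ carries each straight arc at $t$ to an arc homotopic to a straight arc
at $t_0$. Hence a pair which is bad at $t$ is bad at $t_0$. In particular, if
$\varphi(t_0)=0$, then $\varphi$ vanishes near $t_0$.

Otherwise let $\mathcal P$ be the set of bad pairs of minimal length at $t_0$,
and take $\{i,j\}\in\mathcal P$. If $u_k$ lies inside the segment from $u_i$
to $u_j$ at $t_0$, then $\{i,k\}$ and $\{k,j\}$ are shorter, so they are not
bad. By (\ref{PL}), the multipliers of all straight arcs from $u_i$ to $u_j$
at $t_0$ agree modulo $\Lambda$, up to sign. So all of them lie outside
$\Lambda$, and $\{i,j\}$ is still bad at $t$. Any other pair which is bad at
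$t$ is strictly longer at $t_0$, hence also at $t$. Therefore
\[
\varphi(t)=\max_{\{i,j\}\in\mathcal P}|u_i(t)-u_j(t)|^{-1}
\]
near $t_0$. This is a maximum of moduli of holomorphic functions, so it is
plurisubharmonic. We also see that $\{\varphi=0\}$ is open and closed in
$M\setminus B$.

\emph{Step 2: $\varphi=0$.}
Near a point of $B\setminus Z$ the colliding pair is not bad, by hypothesis.
The lengths of all other pairs are bounded below there. So $\varphi$ is
locally bounded near $B\setminus Z$ and extends to $M\setminus Z$. Since $Z$
has codimension at least two, $\varphi$ extends to $M$ and is bounded near
$o$. But all differences $u_i-u_j$ tend to $0$ as $t\to o$. Thus $\varphi$
vanishes near $o$, and hence on the connected set $M\setminus B$.

\emph{Step 3: the entries of $S$.}
Fix $t\notin B$ and a real linear function $y$ on $\CC$ which separates the
eigenvalues. Consider arcs along which $y$ is strictly monotone. The homotopy
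class of such an arc with given ends is determined by the side on which it
passes each eigenvalue with an intermediate value of $y$. One of these classes
contains a straight arc, whose multiplier lies in $\Lambda$ by Step 2. By
(\ref{PL}) and induction on the number of intermediate eigenvalues, the
multipliers of all monotone arcs lie in $\Lambda$.

Now take the distinguished system formed by parallel rays along the level
lines of $y$. The entries of its Stokes matrix above the diagonal are
multipliers of monotone arcs. So this matrix, and every matrix in its class,
has entries in $\Lambda$.
\end{proof}

\begin{cor}\label{field}
If the labels of $M$ are at most $m$, its Stokes matrix has entries in the
number field
\[
K_m:=\QQ\bigl(\cos(\pi/k)\mid 2\leq k\leq m\bigr).
\]
\end{cor}

\section{Finiteness for bounded multiplicity}

\subsection{Simple polynomials}
Let $D$ be the open unit disc with coordinate $z$.

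\begin{defn}
Let $Q(\lambda,z)$ be monic of degree $n$ in $\lambda$, with coefficients
holomorphic near $\overline D$. We call $Q$ \emph{simple} if its discriminant
has no zero on $\p D$, and $Q(\cdot,z)$ has at least $n-1$ distinct roots for
every $z\in D$.
\end{defn}

Let $\Sigma\subset D$ be the set of zeros of the discriminant of a simple $Q$.
Fix a distinguished system of paths for the roots of $Q(\cdot,1)$. We define
$X(Q)$ to be the set of complex upper unitriangular matrices $S$ such that
\begin{enumerate}
\item[(a)] $S$ is invariant over $\overline D\setminus\Sigma$;
\item[(b)] at each zero of the discriminant, of order $k$ say, the short
multiplier of $S$ lies in $R_k$.
\end{enumerate}
These conditions involve finitely many braids and finitely many choices of
signs and values. Hence $X(Q)$ is an algebraic subset of $\CC^{n(n-1)/2}$. Let
$\overline X(Q)$ be the set of classes which meet $X(Q)$. It does not depend
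on the chosen paths.

\begin{lem}\label{types}
\begin{enumerate}
\item The set $\overline X(Q)$ is constant along a continuous path of simple
polynomials on which the cardinality of $\Sigma$ is constant.
\item For fixed $n$ and $l$, only finitely many sets $\overline X(Q)$ arise
from simple $Q\in\CC[\lambda,z]$ with $\deg_zQ\leq l$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Rouch\'e's theorem, the points of $\Sigma$ move continuously in $D$,
do not collide, and keep their multiplicities. So the loops around them, the
braids of the roots along these loops, and the short segments all change by
isotopy. Conditions (a) and (b) are preserved.

(2) The simple polynomials of this degree with a given cardinality of $\Sigma$
form a real semialgebraic set, and this cardinality is bounded. A
semialgebraic set has finitely many path components. Now apply (1).
\end{proof}

\subsection{Restriction to a generic line}

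\begin{prop}\label{line}
Let $(M,o)$ be a dihedral Frobenius germ and put $\nu=\ord_o\Delta$. There is
a simple $Q\in\CC[\lambda,z]$ with $\deg_zQ<2\nu$ such that $\overline X(Q)$
is finite and contains the class of the Stokes matrix of $M$.
\end{prop}
\begin{proof}
Choose linear coordinates $t=(z,b)\in\CC\times\CC^{n-1}$ such that
$\Delta(z,0)$ has order $\nu$. Write $\Delta=fW$, where $f$ is a unit and $W$
is a Weierstrass polynomial of degree $\nu$ in $z$. Dividing the coefficients
of $P$ by $W^2$, we obtain
\[
P=P_0+W^2R,\qquad \deg_zP_0<2\nu,\qquad \deg_\lambda R<n.
\]
For $r\in[0,1]$ put $P_r=P_0+rW^2R$. Its discriminant is congruent to $\Delta$
modulo $W^2$. So it equals $W\cdot(f+Wh_r)$, where $h_r$ is holomorphic near
$o$ and polynomial in $r$. Since $W(o)=0$, there is a closed polydisc
$\overline D\times\overline{D'}$ around $o$ on which $f+Wh_r$ has no zeros for
any $r\in[0,1]$. We rescale $z$ so that $D$ is the unit disc. We shrink $D'$
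so that all zeros of $W(\cdot,b)$ satisfy $|z|<\frac12$ for $b\in D'$. We take
$D\times D'$ as the representative $M$.

The projection $B\to D'$ is finite, and $Z$ has dimension at most $n-2$. So for
generic $b$ the disc $\ell=D\times\{b\}$ avoids $Z$ and meets every
irreducible component of $B$ transversally. Moreover
\begin{equation}\label{zar}
\pi_1(\ell\setminus B)\longrightarrow\pi_1(M\setminus B)
\quad\text{is surjective.}
\end{equation}
Indeed, over the complement of a hypersurface in $D'$, the space $M\setminus B$
is a fibre bundle with the section $z=\frac34$. The fundamental group of this
bundle maps onto $\pi_1(M\setminus B)$, and loops in the section become trivial
because $D'$ is contractible.

Fix such a $b$ and put $Q_r(\lambda,z)=P_r(\lambda,z,b)$. The discriminants of
the $Q_r$ have the same zeros in $\overline D$, and $Q_r=P$ at these zeros. So
all $Q_r$ are simple, and $\overline X(Q_0)=\overline X(Q_1)$ by Lemma
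\ref{types}(1). By Lemma \ref{short}, $X(Q_1)$ contains a Stokes matrix of $M$.

It remains to show that $X(Q_1)$ is finite. Let $S$ be any of its elements. By
(a) and (\ref{zar}), $S$ is invariant over $M\setminus B$. Let $\Lambda$ be the
ring generated by the numbers $2\cos(\pi/k)$, where $k$ runs over the labels of
$M$. Each connected component of $B\setminus Z$ is the complement of $Z$ in an
irreducible component of $B$, so it meets $\ell$. By (b), all short multipliers
of $S$ along $B\setminus Z$ lie in $\Lambda$. Proposition \ref{purity} shows
that $S$ has entries in $\Lambda$. Thus the complex algebraic set $X(Q_1)$ is
countable, hence finite. We take $Q=Q_0$.
\end{proof}

\begin{thm}\label{bounded}
Fix $n$ and $\nu_0$. The dihedral Frobenius germs of dimension $n$ with
$\ord_o\Delta\leq\nu_0$ have only finitely many classes of Stokes matrices.
\end{thm}
\begin{proof}
By Lemma \ref{types}(2), there are finitely many sets $\overline X(Q)$ with
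$\deg_zQ<2\nu_0$. By Proposition \ref{line}, every class in question belongs
to a finite one among them.
\end{proof}

\section{The case of conformal germs}
In this section $(M,o)$ is a massive conformal Frobenius germ. We use the
coordinates of Lemma \ref{rat}, so that $\V\p_a=(w_a-\frac{2-d}{2})\p_a$. We
fix a semisimple point $p\in M^+$.

\subsection{Bounds for the degrees}

\begin{lem}\label{gap}
When the degrees are arranged in increasing order, consecutive degrees differ
by at most $1$. In particular $2-n\leq w_a\leq n$.
\end{lem}
\begin{proof}
Suppose that there is a larger gap. Let $T'\subset T_pM$ be the span of the
$\p_b$ whose degrees lie above it. The coefficient of $\p_c$ in $\U\p_b$ is a
weighted homogeneous power series of degree $1+w_c-w_b$. If $w_b$ lies above
the gap and $w_c$ below it, this degree is negative, so the coefficient
vanishes on $M^+$. Hence $T'$ is stable under $\U$. It is also stable under
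$\V$.

At $p$ the operator $\U$ is diagonalizable. Its eigenprojections $\Pi$ preserve
$T'$, and $\Pi\V\Pi=0$ by (\ref{V}). Therefore $\tr(\V|_{T'})=0$. On the other
hand, $\tr\V=0$, and every eigenvalue of $\V$ on $T'$ exceeds all the remaining
eigenvalues. So $\tr(\V|_{T'})>0$, a contradiction. The last assertion follows
from $w_1=1$.
\end{proof}

Let $\phi$ be Euler's function. We denote by $H=H(n,m)$ the least common
multiple of the finitely many positive integers $h$ with
\[
\phi(h)\leq n\,[K_m:\QQ].
\]

\begin{lem}\label{den}
If $M$ is dihedral with labels at most $m$, then $Hw_a\in\ZZ$ for all $a$.
\end{lem}
\begin{proof}
At $o$ we have $\U=0$, so the monodromy of (\ref{second}) along a large circle
is $-\exp(2\pi\sqrt{-1}\,\V)$. By flatness, the monodromy at every nearby $t$
is conjugate to it. Its eigenvalues are
\[
\zeta_a=-\exp\Bigl(2\pi\sqrt{-1}\,\bigl(w_a-\tfrac{2-d}{2}\bigr)\Bigr).
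\]
They are roots of unity, since the $w_a$ are rational and $\tr\V=0$. By Lemma
\ref{cox} and Corollary \ref{field}, each $\zeta_a$ has degree at most $n$ over
$K_m$. Hence $\zeta_a^H=1$. Finally,
$\zeta_a/\zeta_1=\exp(2\pi\sqrt{-1}\,w_a)$.
\end{proof}

\begin{rmk}
For a finite real reflection group, $\zeta_1^{-1}=\exp(2\pi\sqrt{-1}/d_n)$ is
the eigenvalue of the Coxeter transformation used in \cite{Satake}.
\end{rmk}

\subsection{The multiplicity of the bifurcation set}

\begin{prop}\label{nu1}
If $M$ is dihedral with labels at most $m$, then $\ord_o\Delta\leq Hn^2(n-1)$.
\end{prop}
\begin{proof}
Let $t_+$ denote the coordinates of positive degree and $t_-$ the others. Write
\[
\Delta=\sum_\beta\Delta_\beta(t_+)\,t_-^\beta .
\]
The $u_i$ are coordinates near $p$, so $\ord_p\Delta\leq n(n-1)$. Since $t_-$
vanishes at $p$, there is a multi-index $\beta$ with $|\beta|\leq n(n-1)$ and
$\Delta_\beta\neq0$.

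We have $E(u_i)=u_i$, so $\Delta$ is weighted homogeneous of degree $n(n-1)$.
By Lemma \ref{gap}, the weighted degree of $\Delta_\beta$ is at most
\[
n(n-1)+(n-2)|\beta|\leq n(n-1)^2 .
\]
By Lemma \ref{den}, every positive degree is at least $1/H$. So each monomial
of $\Delta_\beta$ has ordinary degree at most $Hn(n-1)^2$. Thus $\Delta$
contains a monomial of ordinary degree at most
$Hn(n-1)^2+n(n-1)\leq Hn^2(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemmas \ref{gap} and \ref{den}, all degrees lie in the finite set
$\frac1H\ZZ\cap[2-n,n]$. The assertion on Stokes matrices follows from
Proposition \ref{nu1} and Theorem \ref{bounded}.
\end{proof}

\section{Finiteness and the spectral cover}
We now drop the assumption $E(o)=0$.

\subsection{The multiplicity of the caustic}

\begin{lem}\label{kappa}
For any Frobenius germ, with $\kappa=\ord_o\delta$, we have
\[
\ord_o\Delta\leq n(n-1)\Bigl(\frac\kappa2+n\Bigr).
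\]
\end{lem}
\begin{proof}
Put $\nu=\ord_o\Delta$. Take generic linear coordinates and substitute
$t=(z,zy_2,\dots,zy_n)$. Near $(z,y)=(0,0)$ the functions $\Delta/z^\nu$ and
$\delta/z^\kappa$ are units. So the $u_i$ are holomorphic in $(z^{1/q},y)$ for
some $q$. Each difference $u_i-u_j$ is $z^{a_{ij}}$ times a unit, and
$\nu=2\sum_{i<j}a_{ij}$. We have
\[
du_1\wedge\dots\wedge du_n=\pm\sqrt\delta\;dt^1\wedge\dots\wedge dt^n
=z^{\kappa/2+n}\cdot(\text{unit})\cdot\frac{dz}z\wedge dy_2\wedge\dots\wedge dy_n .
\]
In the basis $dz/z,dy_2,\dots,dy_n$, every $du_k$ has holomorphic coefficients,
and those of $d(u_i-u_j)$ are divisible by $z^{a_{ij}}$. Replacing $du_i$ by
$d(u_i-u_j)$ on the left, we obtain $a_{ij}\leq\kappa/2+n$.
\end{proof}

\subsection{Rational singularities}

\begin{lem}\label{normal}
If the spectral cover $L$ is normal, then the germ is dihedral.
\end{lem}
\begin{proof}
Let $p$ be a smooth point of the caustic. Choose coordinates
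$\tau,x_2,\dots,x_n$ centered at $p$ in which the caustic is $\tau=0$. The
cover $L$ is normal and is unramified off $\tau=0$. So each of its branches
over $p$ is smooth, with coordinates $y,x_2,\dots,x_n$ and $\tau=y^k$. The
corresponding local factor of $T_pM$ is $\CC[y]/(y^k)$.

The function $\p u/\p\tau$ is holomorphic on $L$. Hence $\p u/\p y$ is
divisible by $y^{k-1}$, and $u\equiv u_0(x)$ modulo $y^k$ for some function
$u_0$. So each $\p u/\p x_a$ is a constant in $\CC[y]/(y^k)$. This holds on
every branch. Therefore the $n-1$ vectors $\p/\p x_a$ lie in the span of the
idempotents of $T_pM$, and the nilradical has dimension at most one. Now apply
Remark \ref{nil}.
\end{proof}

\begin{prop}\label{nu2}
If $L$ has rational singularities, then $\ord_o\delta<n^2$.
\end{prop}
\begin{proof}
Put $dt=dt^1\wedge\dots\wedge dt^n$. By duality for the finite map $\pi$, the
homomorphism $X\mapsto J(X,e)\,dt$ is a section $\theta$ of the dualizing sheaf
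of $L$. Over the semisimple points we have $J(X,e)=\sum X(u_i)\eta_i$, so
$\theta=\eta_i\,dt$ on the $i$-th sheet. Since $L$ has rational singularities,
$\theta$ extends holomorphically to a resolution. Hence $\sum|\eta_i|^2$ is
integrable near $o$.

The product $\delta\prod\eta_i=\det J(\p_a,\p_b)$ is a non-zero constant. By
the inequality of arithmetic and geometric means, $|\delta|^{-2/n}$ is
integrable near $o$. With $\kappa=\ord_o\delta$ we have
$|\delta|=O(\|t\|^\kappa)$. So $\|t\|^{-2\kappa/n}$ is integrable near the
origin of $\CC^n$, which means that $2\kappa/n<2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Rational singularities are normal, so the germ is dihedral by Lemma
\ref{normal}. Proposition \ref{nu2} and Lemma \ref{kappa} bound $\ord_o\Delta$
in terms of $n$. Now apply Theorem \ref{bounded}.
\end{proof}

\subsection{Small dimensions}
Sevenheck and van Straten \cite{SvS} studied the codimension of the singular
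locus of Lagrangian complete intersections. A similar restriction holds for
Gorenstein singularities of codimension three, and it determines the
multiplication in small dimensions.

\begin{prop}
Let $(M,o)$ be dihedral with labels at most $3$. Suppose that the algebra
$T_oM$ is generated by three elements, as it is when $n\leq5$. Then $L$ is
smooth, and the multiplication is that of the miniversal unfolding of a
hypersurface singularity. For $n\leq5$ this singularity is $A_n$, $D_4$ or
$D_5$.
\end{prop}
\begin{proof}
A local Gorenstein algebra of dimension $n\geq3$ needs at most $n-2$
generators, which explains the case $n\leq5$. By (\ref{model}), $L$ is smooth
in codimension one. By hypothesis it embeds in $M\times\CC^3$, with a
Gorenstein ideal $\mathcal I$ of height three. The module
$\mathcal I/\mathcal I^2$ is then Cohen--Macaulay \cite{Herzog}. So the
conormal sequence is exact on the left. By the depth lemma, $\Omega^1_L$ has
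positive depth at all primes of height at least two. Hence it is torsion free.

The Liouville form of $T^*M$ equals $du$ on a dense open subset of $L$, and
therefore in $\Omega^1_L$. Thus the symplectic form vanishes in $\Omega^2_L$.
This means that the Zariski tangent spaces of $L$ are isotropic. They have
dimension at most $n$, so $L$ is smooth. By \cite[Theorem 5.6]{H}, the
multiplication is that of a singularity with Milnor number $n$. For $n\leq5$
these are the singularities listed.
\end{proof}

\begin{rmk}\label{open}
We have not proved finiteness for all dihedral germs of dimension $n$ with
labels at most $m$. By Lemma \ref{kappa} and Theorem \ref{bounded}, it would
follow from any bound for $\ord_o\delta$ in terms of $n$ and $m$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{CV} S. Cecotti and C. Vafa, \emph{On classification of $N=2$
supersymmetric theories}, Comm. Math. Phys. 158 (1993).
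\bibitem{CM} J. A. Cruz Morales and T. Milanov, \emph{Dubrovin conjecture and
the second structure connection}, arXiv:2410.09709.
\bibitem{Denef} F. Denef, \emph{Supergravity flows and D-brane stability},
J. High Energy Phys. 08 (2000), 050.
\bibitem{D1} B. Dubrovin, \emph{Geometry of 2D topological field theories},
Lecture Notes in Math. 1620, Springer, 1996.
\bibitem{D2} B. Dubrovin, \emph{Painlev\'e transcendents in two-dimensional
topological field theory}, in: The Painlev\'e property, Springer, 1999;
arXiv:math/9803107.
\bibitem{FW} Y.-W. Fan and J. P. Whang, \emph{Stokes matrices and exceptional
isomorphisms}, Math. Ann. (2024).
\bibitem{GR} H. Grauert and R. Remmert, \emph{Plurisubharmonische Funktionen
in komplexen R\"aumen}, Math. Z. 65 (1956).
\bibitem{H} C. Hertling, \emph{Frobenius manifolds and moduli spaces for
singularities}, Cambridge Tracts in Math. 151, 2002.
\bibitem{HM} C. Hertling and Yu. Manin, \emph{Unfoldings of meromorphic
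connections and a construction of Frobenius manifolds}, in: Frobenius
manifolds, Aspects Math. E36, Vieweg, 2004.
\bibitem{Herzog} J. Herzog, \emph{Ein Cohen-Macaulay-Kriterium mit Anwendungen
auf den Konormalenmodul und den Differentialmodul}, Math. Z. 163 (1978).
\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Wall-crossing structures in
Donaldson--Thomas invariants, integrable systems and mirror symmetry}, in:
Homological mirror symmetry and tropical geometry, Springer, 2014.
\bibitem{L} M. L\"onne, \emph{Braid monodromy of hypersurface singularities},
arXiv:math/0602371.
\bibitem{Reyes} F. Reyes, \emph{Isomonodromic deformations along the caustic of
a Dubrovin--Frobenius manifold}, arXiv:2209.01062.
\bibitem{Saito} K. Saito, \emph{On a linear structure of the quotient variety
by a finite reflexion group}, Publ. Res. Inst. Math. Sci. 29 (1993).
\bibitem{Satake} I. Satake, \emph{Good basic invariants and Frobenius
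structures}, arXiv preprint, 2020.
\bibitem{SvS} C. Sevenheck and D. van Straten, \emph{Rigid and complete
intersection Lagrangian singularities}, Manuscripta Math. 114 (2004).
\end{thebibliography}
\end{document}
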